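\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Peller's problem by a reflection]{A short solution of Peller's problem
concerning Koplienko's trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coine, Le Merdy, Potapov, Sukochev and Tomskova showed that the operator
$$
f(A+B)-f(A)-\frac{d}{dt}\bigl(f(A+tB)\bigr)\Big|_{t=0}
$$
need not be of trace class when $f''$ is bounded and continuous, $A$ and $B$
are self-adjoint, and $B$ is Hilbert-Schmidt. We give a short elementary proof
of this theorem, with explicit operators. If $A+B$ is the conjugate of $A$ by a
suitable reflection, then the above operator can be computed in closed form,
and Hilbert's inequality bounds its trace norm from below.
\end{abstract}

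\maketitle

\section{Introduction}

We write $\mathcal S^1$, $\mathcal S^2$ and $\mathcal S^\infty$ for the trace
class, the Hilbert-Schmidt class and the compact operators on a separable
complex Hilbert space, and $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ for
their norms.

Let $A$ and $B$ be self-adjoint. When $B\in\mathcal S^1$, the formula of
M.~G.~Krein \cite{Krein} expresses the trace of $f(A+B)-f(A)$, for regular
enough $f$, as the integral of $f'$ against an integrable function. When $B$ is
only in $\mathcal S^2$, one subtracts a further term and studies the remainder
$$
R_f(A,B):=f(A+B)-f(A)-\frac{d}{dt}\bigl(f(A+tB)\bigr)\Big|_{t=0}.
$$
In 1984, L.~S.~Koplienko \cite{Ko} found a function $\eta\in L^1(\mathbb R)$,
depending on $A$ and $B$, such that
$$
{\rm Tr}\,R_f(A,B)=\int_{\mathbb R}f''(t)\eta(t)\,dt
$$
for bounded rational functions $f$. In 2005, V.~V.~Peller \cite{Peller}
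extended this formula to the Besov class $B^2_{\infty1}$. Since the integral
converges for many more functions, he raised the following question.

\bigskip\noindent
{\bf Peller's problem.} \cite[Problem 2]{Peller}
{\it Does $R_f(A,B)$ belong to $\mathcal S^1$ for every $f\in C^2(\mathbb R)$
with $f''$ bounded, every self-adjoint operator $A$, bounded or not, and every
self-adjoint $B\in\mathcal S^2$?}

\bigskip
The answer is negative. This is the main theorem of Coine, Le Merdy, Potapov,
Sukochev and Tomskova \cite{CLPST1}. Their operators are direct sums
$A=\oplus_nA_n$ and $B=\oplus_nB_n$ of self-adjoint matrices, for which the
remainder is defined by
\begin{equation}\label{blocks}
R_f(A,B)=\bigoplus_n R_f(A_n,B_n).
\end{equation}
We keep this definition.

The proof in \cite{CLPST1} has two stages. The first is a lower bound for the
bilinear Schur multiplier given by the second divided difference of $x|x|$. It
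rests on a general formula for the norm of such multipliers and on a theorem of
E.~B.~Davies \cite{Davies} about the absolute value. The second stage passes
from the multiplier to the remainder, by means of two matrix dilations, a
polarization, a decomposition into commutators and a limiting argument. The
multiplier method was carried over to unitary operators in \cite{CLPST2}, and
to remainders of higher order and bounded $A$ in \cite{PSST}. Later, Caspers
and Reimann \cite[Theorem B]{CR} bounded the same multiplier from below, as a
map $\mathcal S^{2p}\times\mathcal S^{2p}\to\mathcal S^p$ between Schatten
classes, by comparing it directly with triangular truncation. This gives
another approach to the first stage and, as they note, a variant of the theorem
of \cite{CLPST1}.

In this paper we replace both stages by one computation. We take $A+B=UAU$,
where $U$ is the reflection in a hyperplane. Then $f(A+B)=Uf(A)U$, so the
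entries of $R_f(A,B)$ can simply be written down (Lemma \ref{reflection}). With
the choices made in Section \ref{sec_FD}, a corner of $R_f(A,B)$ is exactly a
multiple of
\begin{equation}\label{matrix}
\Bigl\{\frac{2^j-2^k}{2^j+2^k}\Bigr\}_{j,k=1}^n,
\end{equation}
whose trace norm is estimated in a few lines (Lemma \ref{hilbert}). The theorem
of \cite{CLPST1} follows in Section \ref{sec_Peller}, for all the functions
used there. Apart from basic properties of the trace norm, the only result we
quote in its proof is the classical formula for the derivative of a matrix
function.

Several ingredients are borrowed. The function $x|x|$, the addition of a zero
eigenvalue, the unitary equivalence of $A$ and $A+B$, and the final direct sum
all occur in \cite{CLPST1}. Matrices like \eqref{matrix} and the Hilbert matrix
are familiar from the counterexamples to commutator estimates for the absolute
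value, see \cite{McIntosh,Davies,AdPS}. Our contribution is the choice of a
reflection and the exact formula it produces.

Section \ref{sec_Compl} is not needed for the main proof. There we show that
the same matrices give an example with bounded $A$, and we prove the norm
formula of \cite{CLPST1} directly.

\section{Two lemmas on matrices}\label{sec_Lemmas}

Let $f\in C^1(\mathbb R)$, let $A={\rm diag}(\lambda_j)$ be a real diagonal
matrix and let $B=\{b_{jk}\}$ be a self-adjoint matrix of the same size. By the
Daleckii-Krein formula (see e.g. \cite[Theorem V.3.3]{Bhatia}), the map
$t\mapsto f(A+tB)$ is differentiable, and
\begin{equation}\label{DK}
\Bigl(\frac{d}{dt}\bigl(f(A+tB)\bigr)\Big|_{t=0}\Bigr)_{jk}
=\frac{f(\lambda_j)-f(\lambda_k)}{\lambda_j-\lambda_k}\,b_{jk}
\qquad\text{if }\lambda_j\ne\lambda_k.
\end{equation}

\begin{lemma}\label{reflection}
Let $f$ and $A$ be as above, and let $u=(u_j)$ be a real unit vector with
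$\langle Au,u\rangle=\langle f(A)u,u\rangle=0$. Set
$$
U=I-2uu^*\qquad\text{and}\qquad B=UAU-A.
$$
Then $B$ is self-adjoint, $\|B\|_2^2=8\|Au\|^2$, and
\begin{equation}\label{exact}
R_f(A,B)_{jk}
=4u_ju_k\,\frac{\lambda_kf(\lambda_j)-\lambda_jf(\lambda_k)}
{\lambda_j-\lambda_k}
\qquad\text{if }\lambda_j\ne\lambda_k.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $U$ is a self-adjoint unitary, so $B=B^*$ and $f(A+B)=Uf(A)U$. For
any matrix $X$ with $\langle Xu,u\rangle=0$ we have $UXU-X=-2(Xuu^*+uu^*X)$.
Taking $X=A$ and $X=f(A)$, we get
$$
b_{jk}=-2(\lambda_j+\lambda_k)u_ju_k,\qquad
\bigl(f(A+B)-f(A)\bigr)_{jk}=-2\bigl(f(\lambda_j)+f(\lambda_k)\bigr)u_ju_k.
$$
Hence
$$
\|B\|_2^2=4\sum_{j,k}(\lambda_j+\lambda_k)^2u_j^2u_k^2
=8\|Au\|^2+8\langle Au,u\rangle^2=8\|Au\|^2,
$$
and by \eqref{DK},
$$
R_f(A,B)_{jk}=2u_ju_k\Bigl((\lambda_j+\lambda_k)\,
\frac{f(\lambda_j)-f(\lambda_k)}{\lambda_j-\lambda_k}
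-f(\lambda_j)-f(\lambda_k)\Bigr).
$$
Reducing to a common denominator gives \eqref{exact}.
\end{proof}

The second lemma is a standard consequence of Hilbert's inequality. We include
Toeplitz's proof of that inequality.

\begin{lemma}\label{hilbert}
Let $c\ge0$ and let $M=\{m_{jk}\}_{j,k=1}^n$ be a real antisymmetric matrix
with $m_{jk}\ge c$ whenever $j>k$. Then
$$
\|M\|_1\ge\frac{c}{\pi}\,n\log n.
$$
\end{lemma}

\begin{proof}
Let $H$ be the $n\times n$ matrix with entries
$$
h_{jk}=\frac1{2\pi i}\int_0^{2\pi}(\pi-t)e^{i(j-k)t}\,dt
=\begin{cases}1/(j-k),&j\ne k,\\ 0,&j=k.\end{cases}
$$
It represents a compression of the operator of multiplication by $(\pi-t)/i$
on $L^2(0,2\pi)$, so $\|H\|_\infty\le\pi$. For each $j$ we have
$\sum_{k\ne j}|j-k|^{-1}\ge\sum_{l=1}^{n-1}l^{-1}\ge\log n$. Therefore
\[
\pi\|M\|_1\ge{\rm Tr}(H^*M)=\sum_{j\ne k}\frac{m_{jk}}{j-k}
\ge\sum_{j\ne k}\frac{c}{|j-k|}\ge c\,n\log n.\qedhere
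\]
\end{proof}

\section{Finite-dimensional construction}\label{sec_FD}

Let $f\in C^2(\mathbb R)$ be any function such that
\begin{equation}\label{f}
f(0)=0\qquad\text{and}\qquad f(x)=x|x|\quad\text{for }|x|\ge1.
\end{equation}
Its second derivative is bounded, being continuous and equal to $\pm2$ outside
$[-1,1]$.

Fix $n\ge2$ and $0<\varepsilon\le1$, and index the coordinates of
$\mathbb C^{2n+1}$ by $-n,\dots,n$. Define $A_n={\rm diag}(\lambda_j)$ and a
vector $u$ by
$$
\lambda_0=0,\qquad \lambda_{\pm j}=\pm2^j,\qquad
u_{\pm j}=\varepsilon\,2^{-j}\qquad(1\le j\le n),
$$
with $u_0>0$ chosen so that $\|u\|=1$. This is possible because
$\sum_{j\ne0}u_j^2<2/3$. Set
$$
B_{n,\varepsilon}=(I-2uu^*)A_n(I-2uu^*)-A_n.
$$

\begin{lemma}\label{estimate}
We have
$$
\|B_{n,\varepsilon}\|_2^2=16\,\varepsilon^2n\qquad\text{and}\qquad
\|R_f(A_n,B_{n,\varepsilon})\|_1\ge\frac4{3\pi}\,\varepsilon^2n\log n.
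$$
\end{lemma}

\begin{proof}
As functions of $j$, both $\lambda_j$ and $f(\lambda_j)$ are odd, while $u_j$
is even. Thus $\langle A_nu,u\rangle=\langle f(A_n)u,u\rangle=0$, and Lemma
\ref{reflection} applies. The first assertion follows from
$\|A_nu\|^2=2n\varepsilon^2$. For $1\le j,k\le n$, formula \eqref{exact} reads
$$
R_f(A_n,B_{n,\varepsilon})_{j,-k}
=4\varepsilon^2\,2^{-j-k}\,\frac{-2^k4^j+2^j4^k}{2^j+2^k}
=-4\varepsilon^2\,\frac{2^j-2^k}{2^j+2^k}.
$$
The matrix \eqref{matrix} satisfies the hypothesis of Lemma \ref{hilbert} with
$c=1/3$. Since passing to a submatrix does not increase the trace norm, the
second assertion follows.
\end{proof}

\section{Answering Peller's problem}\label{sec_Peller}

We can now prove the main theorem of \cite{CLPST1}.

\begin{theorem}\label{main}
Let $f\in C^2(\mathbb R)$ satisfy \eqref{f}, so that $f''$ is bounded. There
are a self-adjoint operator $A$ and a self-adjoint operator $B\in\mathcal S^2$,
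both direct sums of matrices as in \eqref{blocks}, for which
$$
f(A+B)-f(A)-\frac{d}{dt}\bigl(f(A+tB)\bigr)\Big|_{t=0}\notin\mathcal S^1.
$$
\end{theorem}

\begin{proof}
For $n\ge2$ put $\varepsilon_n=1/(n\log n)$, which is less than $1$. On the
Hilbert space $\oplus_{n\ge2}\mathbb C^{2n+1}$, let $A=\oplus_{n\ge2}A_n$, with
its natural domain, and let $B=\oplus_{n\ge2}B_{n,\varepsilon_n}$. These
operators are self-adjoint. By Lemma \ref{estimate},
$$
\|B\|_2^2=\sum_{n\ge2}\frac{16}{n\log^2n}<\infty,
$$
whereas
\[
\|R_f(A,B)\|_1=\sum_{n\ge2}\|R_f(A_n,B_{n,\varepsilon_n})\|_1
\ge\frac4{3\pi}\sum_{n\ge2}\frac1{n\log n}=\infty.\qedhere
\]
\end{proof}

\section{Complements}\label{sec_Compl}

\subsection{Bounded operators}

If $A$ is bounded, $B\in\mathcal S^2$ and $f\in C^1(\mathbb R)$, then
$t\mapsto f(A+tB)-f(A)$ is differentiable in the norm of $\mathcal S^2$
\cite[Theorem 7.17]{KPSS}. In that case each term of $R_f(A,B)$ is a bounded
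operator, and \eqref{blocks} is an identity rather than a definition. To obtain
an example of this kind we rescale the matrices of Section \ref{sec_FD}. The
idea of weakening the singularity at the origin by an iterated logarithm comes
from \cite{AdPS,CLPST2}; see also \cite{PSST}.

\begin{theorem}\label{bounded}
Let $\omega\colon\mathbb R\to\mathbb R$ be bounded, continuous, odd and
nondecreasing, with
$$
\sup_{n\ge2}\,\omega(2^{-n})\log n=\infty,
$$
and define $f$ by $f''=\omega$ and $f(0)=f'(0)=0$. Then
$R_f(A,B)\notin\mathcal S^1$ for some self-adjoint $A$ and $B$ with
$\|A\|_\infty\le1$ and $B\in\mathcal S^2$.
\end{theorem}

For instance, one may take
$\omega(x)={\rm sgn}(x)\bigl(\log\log(e^e+1/|x|)\bigr)^{-1/2}$, $\omega(0)=0$.

\begin{proof}
The function $f$ is odd, and $f(x)=x^2h(x)$ with
$h(x)=\int_0^1(1-s)\,\omega(sx)\,ds$. Thus $h$ is nondecreasing, and
$h(x)\ge\omega(x/2)/8\ge0$ for $x>0$. Put $A_n'=2^{-n}A_n$,
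$B_n'=2^{-n}B_{n,1}$ and $a_j=2^{j-n}$. Lemma \ref{reflection}, applied to
$A_n'$ and to the vector $u$ of Section \ref{sec_FD} with $\varepsilon=1$,
gives
$$
-R_f(A_n',B_n')_{j,-k}=4^{1-n}\,\frac{a_jh(a_j)-a_kh(a_k)}{a_j+a_k},
\qquad 1\le j,k\le n.
$$
The fraction is antisymmetric in $(j,k)$, and for $j>k$ it is at least
$h(a_k)/3\ge\omega(2^{-n})/24$. Writing $\delta_n=n4^{-n}$ and using Lemma
\ref{hilbert}, we obtain
$$
\|B_n'\|_2^2=16\,\delta_n,\qquad
\|R_f(A_n',B_n')\|_1\ge\frac{\omega(2^{-n})\log n}{6\pi}\,\delta_n.
$$
For each $m\ge1$, choose $n_m$ such that $\omega(2^{-n_m})\log n_m\ge2^m$ and
$\delta_{n_m}\le2^{-m}$, and then an integer $N_m$ such that
$2^{-m}\le N_m\delta_{n_m}\le2^{1-m}$. Let $(A,B)$ be the direct sum, over all
$m$, of $N_m$ copies of $(A_{n_m}',B_{n_m}')$. Then $\|A\|_\infty\le1$ and
$\|B\|_2^2\le32$, while every $m$ contributes at least $1/(6\pi)$ to
$\|R_f(A,B)\|_1$.
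\end{proof}

\subsection{Bilinear Schur multipliers}

We have not used the norm formula of \cite[Theorems 6 and 7]{CLPST1}, which is
proved there by duality of tensor products. Since it is of interest in itself,
we record a direct argument, for which we claim no novelty.

Let $M=\{m_{ikj}\}$ be a family of complex numbers, with indices in
$\{1,\dots,n\}$ or in $\mathbb N$. For finitely supported matrices $X,Y,Z$, set
$$
M(X,Y)=\Bigl\{\sum_km_{ikj}x_{ik}y_{kj}\Bigr\}_{i,j},\qquad
M_k(Z)=\{m_{ikj}z_{ij}\}_{i,j}.
$$
Such matrices are dense in $\mathcal S^1$, $\mathcal S^2$ and
$\mathcal S^\infty$. The norms below are computed on them, and may be infinite.

\begin{theorem}[\cite{CLPST1}]
We have
$$
\|M\colon\mathcal S^2\times\mathcal S^2\to\mathcal S^1\|
=\sup_k\|M_k\colon\mathcal S^\infty\to\mathcal S^\infty\|.
$$
\end{theorem}

\begin{proof}
Denote the left-hand side by $L$ and the right-hand side by $C$. Each $M_k$ is
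its own adjoint for the pairing $(Z,W)\mapsto\sum z_{ij}w_{ij}$, so
$C=\sup_k\|M_k\colon\mathcal S^1\to\mathcal S^1\|$. Let $x_k$ be the $k$th
column of $X$ and $y_k$ the $k$th row of $Y$. Then
$$
M(X,Y)=\sum_kM_k(x_ky_k).
$$
Hence $\|M(X,Y)\|_1\le C\sum_k\|x_k\|\|y_k\|\le C\|X\|_2\|Y\|_2$, that is,
$L\le C$. Conversely, take $X$ supported in its $k$th column $x$ and $Y$
supported in its $k$th row $y$. The same identity gives
$\|M_k(xy)\|_1\le L\|x\|\|y\|$. Summing over the singular value decomposition
of $Z$, we get $\|M_k(Z)\|_1\le L\|Z\|_1$, so $C\le L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdPS} W. van Ackooij, B. de Pagter, F. A. Sukochev,
\textit{Domains of infinitesimal generators of automorphism flows},
J. Funct. Anal. \textbf{218} (2005), 409--424.

\bibitem{Bhatia} R. Bhatia, \textit{Matrix analysis}, Graduate Texts in
Mathematics 169, Springer, New York, 1997.

\bibitem{CR} M. Caspers, J. Reimann, \textit{On the best constants of Schur
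multipliers of second order divided difference functions}, arXiv:2405.00464.

\bibitem{CLPST1} C. Coine, C. Le Merdy, D. Potapov, F. Sukochev, A. Tomskova,
\textit{Resolution of Peller's problem concerning Koplienko-Neidhardt trace
formulae}, Proc. London Math. Soc. \textbf{113} (2016), 113--139;
arXiv:1504.03843.

\bibitem{CLPST2} C. Coine, C. Le Merdy, D. Potapov, F. Sukochev, A. Tomskova,
\textit{Peller's problem concerning Koplienko-Neidhardt trace formulae: the
unitary case}, J. Funct. Anal. \textbf{271} (2016), 1747--1763;
arXiv:1509.00616.

\bibitem{Davies} E. B. Davies, \textit{Lipschitz continuity of functions of
operators in the Schatten classes}, J. London Math. Soc. \textbf{37} (1988),
148--157.

\bibitem{KPSS} E. Kissin, D. Potapov, V. Shulman, F. Sukochev,
\textit{Operator smoothness in Schatten norms for functions of several
variables: Lipschitz conditions, differentiability and unbounded derivations},
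Proc. London Math. Soc. \textbf{105} (2012), 661--702.

\bibitem{Ko} L. S. Koplienko, \textit{The trace formula for perturbations of
nonnuclear type} (Russian), Sibirsk. Mat. Zh. \textbf{25} (1984), no. 5,
62--71.

\bibitem{Krein} M. G. Krein, \textit{On the trace formula in perturbation
theory} (Russian), Mat. Sbornik N.S. \textbf{33} (1953), 597--626.

\bibitem{McIntosh} A. McIntosh, \textit{Counterexample to a question on
commutators}, Proc. Amer. Math. Soc. \textbf{29} (1971), 337--340.

\bibitem{Peller} V. V. Peller, \textit{An extension of the Koplienko-Neidhardt
trace formulae}, J. Funct. Anal. \textbf{221} (2005), 456--481.

\bibitem{PSST} D. Potapov, A. Skripka, F. Sukochev, A. Tomskova,
\textit{Multilinear Schur multipliers and Schatten properties of operator
Taylor remainders}, Adv. Math. \textbf{320} (2017), 1063--1098.

\end{thebibliography}

\end{document}
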